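# Beyond the bell shape: an index theorem for the sign changes of successive derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-th derivative of a smooth function vanishing at $\pm\infty$ changes sign at least $n$ times. Kwaśnicki and Kwaśnicki–Simon characterised the functions for which equality always holds. We compute the limiting excess over $n$ for every such function, by an exact formula in terms of its Fourier transform. We also show that an excess of size $o(n)$ forces the transform to extend holomorphically, and that $o(n)$ is optimal. Finally, we prove the Kwaśnicki–Simon conjecture on the convergence of the rescaled zeros of the derivatives of a bell-shaped function.

## 1. Known and new results

Let $S(g)$ be the number of sign changes of $g$ on $\mathbb R$. Let $\mathcal A$ be the set of real $f\in C^\infty(\mathbb R)$ with $f\not\equiv0$, $f(\pm\infty)=0$ and $f'\in L^1$. The last condition loses nothing: if it fails, then $S(f^{(n)})=\infty$ for all $n\ge1$.

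For $f\in\mathcal A$ put $k_n=S(f^{(n)})-n$. Then $0\le k_0\le k_1\le\cdots$ (Lemma 5). We call
$$\kappa(f)=\lim_{n\to\infty}k_n\in\{0,1,\dots,\infty\}$$
the *defect* of $f$. A function $f\ge0$ is *bell-shaped* if $\kappa(f)=0$.

The *transform* of $f$ is its Fourier transform, written as
$$F(z)=\frac{\Phi(z)}z,\qquad \Phi(z)=\int e^{-zx}f'(x)\,dx,\qquad z\in i\mathbb R\setminus\{0\}.$$
Note that $\Phi(iy)\to0$ as $y\to0$. Let $G_t$ be the Gaussian with transform $e^{tz^2}$. For real $\varphi$ with
$$\int\frac{|\varphi(s)|}{1+|s|^3}\,ds<\infty \tag{1}$$
and $z\notin\mathbb R$, put
$$X[\varphi](z)=\exp\int\Big(\frac1{z+s}-\Big(\frac1s-\frac z{s^2}\Big)\mathbf 1_{|s|\ge1}\Big)\varphi(s)\,ds .$$

### Previous results

Kwaśnicki [K, Theorem 1.1] proved that $f$ is bell-shaped if
$$F=e^{az^2-bz+c}X[\varphi],\qquad a\ge0,\quad b,c\in\mathbb R, \tag{2}$$
where $F$ satisfies a regularity condition at $0$ and $\varphi$ satisfies the *level-crossing condition*: $s\varphi(s)\ge0$, and $\varphi-j$ changes sign at most once for each $j\in\mathbb Z$. For non-smooth $f$ the conclusion concerns $f*G_t$.

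Kwaśnicki and Simon [KS] proved the converse. Later work treats bell-shaped sequences [KW] and identifies bell-shaped distributions as Poisson kernels [K2]. All of this concerns defect zero. To my knowledge, neither a criterion for finiteness of the defect nor a formula for its value was known.

### New results

Let $\mathcal P$ be the class of Pick functions: holomorphic $N\not\equiv0$ on $\mathbb C\setminus\mathbb R$ with $N(\bar z)=\overline{N(z)}$ and $\operatorname{Im}N\ge0$ in the upper half-plane $\mathbb C_+$. Let $\mathcal E$ be the class of Laguerre–Pólya functions
$$E(z)=e^{-az^2+bz}\prod_l(1+\alpha_lz)e^{-\alpha_lz},\qquad a\ge0,\quad b,\alpha_l\in\mathbb R,\quad\sum\alpha_l^2<\infty .$$
Call a real polynomial $Q\not\equiv0$ *admissible* if its nonzero real roots have even multiplicity.

A *staircase* for $\varphi$ is an integer-valued step function $p$, with finitely many jumps in each bounded interval, such that $p\le\varphi\le p+1$ a.e. Write $\Delta p(s)=p(s+)-p(s-)$ and define
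$$\operatorname{cost}(p)=1-\Delta p(0)+2\sum_{s\ne0,\ \Delta p(s)<0}\Big\lceil\frac{|\Delta p(s)|}2\Big\rceil,\qquad \operatorname{ind}\varphi=\inf_p\operatorname{cost}(p).$$
An infimum or minimum over the empty set is $\infty$.

**Theorem 1 (index theorem).**

(a) For every $f\in\mathcal A$,
$$\kappa(f)=\min\{\deg Q:\ zF=QN/E,\ \ Q\text{ admissible},\ N\in\mathcal P,\ E\in\mathcal E\}.$$

(b) If $f\in\mathcal A$ and $\kappa(f)<\infty$, then
$$F=B(z)\,e^{az^2-bz}X[\varphi], \tag{3}$$
where $B$ is a real polynomial without real roots, $a\ge0$, $b\in\mathbb R$, and $\varphi$ satisfies (1). Whenever the transform of $f\in\mathcal A$ has this form,
$$\boxed{\ \kappa(f)=\deg B+\operatorname{ind}\varphi .\ }$$

(c) Let $F$ be any function of the form (3) for which $\varphi$ has a staircase of finite cost, and let $t>0$. Then $e^{tz^2}F$ is the transform of a member of $\mathcal A$ if and only if $yF(iy)\to0$ and $\int_y^1\operatorname{Re}F(i\xi)\,d\xi=O(1)$ as $y\to0+$.

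In (b), every staircase has $\Delta p(0)\le1$, as shown in Section 5. So $\operatorname{ind}\varphi=0$ means that some staircase is nondecreasing and jumps at $0$. Up to adding an integer to $\varphi$, this is the level-crossing condition. Thus the characterisation of [K] and [KS] is the case $\kappa=0$. In general, the formula gives the exact number of extra sign changes caused by non-real zeros of $F$ and by failures of the level-crossing condition.

**Corollary 2.**

(a) The heat flow conserves the defect: $\kappa(f*G_t)=\kappa(f)$ for all $f\in\mathcal A$ and $t>0$.

(b) Let $p_\alpha$ be the symmetric stable density of index $\alpha\in(0,2)$, and let $\gamma>0$. For every $n\ge0$, the $n$-th derivative of $(-\Delta)^{\gamma/2}p_\alpha$ changes sign exactly $n+2\lceil\gamma/2\rceil$ times.

The next theorem covers functions of infinite defect. It is in the spirit of the results of Pólya and Wiener [PW] on periodic functions.

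**Theorem 3 (sharp threshold).** If $f\in\mathcal A$ and $S(f^{(n)})=n+o(n)$, then $F$ extends holomorphically to $\mathbb C\setminus\mathbb R$. For every $\varepsilon>0$ there is a positive $f\in\mathcal A$ with $S(f^{(n)})\le(1+\varepsilon)n+2$ for all $n$ whose transform has no such extension.

Now let $f$ be bell-shaped, with $\varphi$ as in (2). Let $x_{n,1}>\dots>x_{n,n}$ be the points where $f^{(n)}$ changes sign. Kwaśnicki and Simon [KS, §1.3] proved that the measures
$$\sum_l(x_{n,l}/n)^2\,\delta_{x_{n,l}/n} \tag{4}$$
are relatively compact, and that they converge if $\varphi$ crosses each nonzero integer level at no more than one point. They conjectured that (4) always converges.

For $j\ge1$ put
$$u_j=\operatorname{ess\,sup}\{s:\varphi(s)<j\},\qquad v_j=\operatorname{ess\,inf}\{s:\varphi(s)>j\}.$$
Then $u_j\le v_j\le u_{j+1}\le\infty$, and $\varphi=j$ a.e. on $(u_j,v_j)$.

**Theorem 4 (the Kwaśnicki–Simon conjecture).** For every bell-shaped $f$ the measures (4) converge weakly. Moreover, for every $j\ge1$,
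$$\lim_{n\to\infty}\frac{x_{n,j}}n=\frac{\log v_j-\log u_j}{v_j-u_j}.$$
The right side means $1/u_j$ if $u_j=v_j<\infty$, and $0$ if $v_j=\infty$.

The use of a Pólya frequency factor comes from Simon [S] and [K]. The combination of Post's inversion formula with a polynomial vanishing at the sign changes comes from [KS], which builds on Hirschman [H]. The factorisation in Lemma 7 is of the type known for generalised Nevanlinna functions [DLLS]; we prove directly what we need.

## 2. Preliminaries

We use the following classical facts about Pick functions (see [AD]).

**(P1)** Every $N\in\mathcal P$ has the form
$$N(z)=\beta+\int_{\mathbb R\cup\{\infty\}}\frac{1+sz}{s-z}\,\tau(ds),$$
where $\beta=\operatorname{Re}N(i)$ and $\tau\ge0$ has mass $\operatorname{Im}N(i)$.

**(P2)** Pick functions have no non-real zeros, and $\{N\in\mathcal P:|N(i)|=1\}$ is compact under locally uniform convergence. Applying (P1) to $N$ and to $-1/N$ gives
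$$\frac1{2(y+1/y)}\le\frac{|N(iy)|}{|N(i)|}\le2(y+1/y),\qquad y>0. \tag{5}$$

**(P3)** The members of $\mathcal P$ are exactly the functions
$$\exp\Big(c-\int\Big(\frac1{z+s}-\frac{\mathbf 1_{|s|\ge1}}s\Big)\chi(s)\,ds\Big),\qquad c\in\mathbb R,\quad 0\le\chi\le1 .$$

For $E\in\mathcal E$ we have $|E(iy)|\ge1$, and $\log|E(iy)|=ay^2+o(y^2)$ as $y\to\infty$. If $a>0$, then $1/E$ is the transform of a Schwartz function $h$. By **Schoenberg's theorem** [HW, Chapter IV], $S(g*h)\le S(g)$ for every bounded Borel $g$. We also use that $S$ is lower semicontinuous under pointwise convergence.

**Lemma 5.** Let $f\in\mathcal A$, $n\ge1$ and $S(f^{(n)})<\infty$. Then $x^jf^{(j)}(x)\to0$ at $\pm\infty$ for $j<n$, and $x^{j-1}f^{(j)}\in L^1$ for $1\le j\le n$. Consequently the sequence $(k_n)$ is nondecreasing for every $f\in\mathcal A$.

*Proof.* Since $S(g)\le S(g')+1$, each $f^{(j)}$ with $j\le n$ has constant sign near $+\infty$. We use induction on $j$. Integration by parts and the statements for $j-1$ show that $\int_1^\infty x^{j-1}f^{(j)}$ converges, hence converges absolutely. If $j<n$, then $|f^{(j)}|$ is eventually decreasing, so
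$$x^j|f^{(j)}(x)|\le2^j\int_{x/2}^xy^{j-1}|f^{(j)}(y)|\,dy\to0 .$$
The same holds at $-\infty$. Finally, $f^{(n-1)}\not\equiv0$ vanishes at $\pm\infty$, so Rolle's theorem gives $S(f^{(n)})\ge S(f^{(n-1)})+1$. ∎

## 3. The upper bound in Theorem 1(a)

Write $D$ for differentiation.

**Lemma 6.** Let $h$ be a Schwartz function, $g$ a bounded Borel function, and $\Pi$ a real polynomial of degree less than $d$. Then $\Pi(D)h+g*h$ is the pointwise limit of $g_\epsilon*h$ as $\epsilon\to0+$, where $g_\epsilon$ equals $g$ outside $[0,d\epsilon)$ and is a step function with $d$ steps on $[0,d\epsilon)$.

*Proof.* Let $\nabla_\epsilon w(x)=(w(x)-w(x-\epsilon))/\epsilon$. The function $\Pi(\nabla_\epsilon)(\epsilon^{-1}\mathbf 1_{[0,\epsilon)})$ has $d$ steps and vanishes outside $[0,d\epsilon)$. Its convolution with $h$ tends to $\Pi(D)h$. Add to it $g\mathbf 1_{\mathbb R\setminus[0,d\epsilon)}$. ∎

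Suppose that $\Phi=QN/E$ with $Q$ admissible of degree $k$. We show that $\kappa(f)\le k$. Replacing $f$ by $-f$ if necessary, assume that $Q\ge0$ on $(0,\infty)$. Then $(-1)^kQ\ge0$ on $(-\infty,0)$.

Fix $n\ge2$ and $t>0$. Put $d=n+k$, and let $h$ have transform $e^{tz^2}/E$. The function $V=(f*G_t)^{(n)}$ has transform $z^{n-1}QNe^{tz^2}/E$. We claim that $S(V)\le d$.

Approximate $\tau$ in (P1) weakly by measures of the same mass with finite support in $\mathbb R\setminus\{0\}$. By (5) and dominated convergence, the corresponding inverse transforms converge pointwise to $V$. So we may assume that
$$N(z)=\beta'+\sum_l\frac{c_l}{s_l-z},$$
a finite sum with $c_l>0$ and $s_l\ne0$. Then
$$z^{n-1}QN=\Pi(z)+\sum_l\frac{c_ls_l^{n-1}Q(s_l)}{s_l-z},\qquad\deg\Pi<d .$$
Hence $V=\Pi(D)h+g*h$, where
$$g(x)=\begin{cases}\displaystyle\sum_{s_l>0}c_ls_l^{n-1}Q(s_l)e^{s_lx},&x<0,\\[2mm] \displaystyle-\sum_{s_l<0}c_ls_l^{n-1}Q(s_l)e^{s_lx},&x>0.\end{cases}$$
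Thus $g\ge0$ for $x<0$, and $(-1)^dg\ge0$ for $x>0$.

The function $g_\epsilon$ of Lemma 6 has constant sign on each of $d+2$ consecutive intervals. To have $d+1$ sign changes, it would have to be positive on the first interval and of sign $(-1)^{d+1}$ on the last, which is impossible. So $S(g_\epsilon)\le d$, and Schoenberg's theorem proves the claim.

Since $f$ is smooth and bounded, $(f*G_t)^{(n)}\to f^{(n)}$ pointwise as $t\to0$. Therefore $k_n\le k$ for all $n\ge2$, and $\kappa(f)\le k$.

## 4. The lower bound in Theorem 1(a)

In this section $f\in\mathcal A$ and all $k_n$ are finite. Choose distinct points $x_{n,l}$, $1\le l\le n+k_n$, such that $f^{(n)}(x)\prod_l(x-x_{n,l})$ has constant sign. For $n\ge1$ put
$$\alpha_{n,l}=\frac{x_{n,l}}n,\qquad E_n(z)=\prod_l(1+\alpha_{n,l}z),\qquad\Phi_n(z)=\int\frac{f'(x)\,dx}{(1+zx/n)^n}.$$
The functions $\Phi_n$ are holomorphic off $\mathbb R$. By dominated convergence, $\Phi_n\to\Phi$ locally uniformly on $i\mathbb R$.

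**Lemma 7.** $\Phi_n=Q_nN_n/E_n$, where $N_n\in\mathcal P$ and $Q_n$ is admissible of degree at most $k_n$.

*Proof.* Write $k=k_n$.

*Step 1: rational functions.* Let $r\not\equiv0$ be a real rational function with $r(w)=O(|w|^{k-1})$ at infinity, all of whose poles are real and simple with negative residues. We show that $r=TN$, where $N\in\mathcal P$ and $T$ is a polynomial with $T\ge0$ on $\mathbb R$ and $\deg T\le k$.

Let $T$ be the monic polynomial with the following zeros. It has the non-real zeros of $r$, with the same multiplicities. At each real zero $s$ of $r$, where $r(w)\sim c(w-s)^m$, it vanishes to order

- $m$, if $m$ is even;
- $m-1$, if $m$ is odd and $c>0$;
- $m+1$, if $m$ is odd and $c<0$.

Then $T\ge0$ on $\mathbb R$, and $N=r/T$ has only real simple zeros and poles. It changes sign from $-$ to $+$ at each zero and from $+$ to $-$ at each pole. So its zeros and poles interlace, and
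$$N(w)=\gamma w+\beta+\sum\frac{c_l}{s_l-w},\qquad c_l>0 .$$
If $\gamma\ne0$, there is one more zero than there are poles. The rightmost of these points is then a zero, so $\gamma>0$. Hence $N\in\mathcal P$. By (5), $\deg T-1\le k-1$.

*Step 2: a Cauchy transform.* Let $C(w)=\int f^{(n)}(x)(x-w)^{-1}dx$. By Stieltjes inversion, $C\not\equiv0$. Write $\pm\prod_l(x-x_{n,l})=P_1P_2$, where $\deg P_1=n-1$, $\deg P_2=k+1$ and $P_1P_2f^{(n)}\ge0$.

By Lemma 5 and integration by parts, $\int x^jf^{(n)}=0$ for $j<n$. Hence $\mu=P_1f^{(n)}dx$ is a finite signed measure of total mass $0$, and
$$P_1(w)C(w)=\int\frac{\mu(dx)}{x-w}.$$

Partition $\mathbb R$ into finitely many intervals whose endpoints include the zeros of $P_2$, and move the $\mu$-mass of each interval to an interior point. Refining the partition gives finitely supported measures $\mu_m$ of total mass $0$, with $P_2\mu_m\ge0$, such that
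$$r_m(w):=P_2(w)\int\frac{\mu_m(dx)}{x-w}\longrightarrow P_1(w)P_2(w)C(w),\qquad w\notin\mathbb R .$$
Since $\mu_m$ has mass $0$, we have $r_m(w)=O(|w|^{k-1})$. So Step 1 applies to $r_m$ for large $m$.

Scale the resulting polynomials $T_m$ by positive constants so that their coefficient vectors have norm $1$. Pass to a subsequence with $T_m\to T\not\equiv0$. Then $N=P_1P_2C/T$ is meromorphic in $\mathbb C_+$ and has nonnegative imaginary part off the zeros of $T$. It therefore has no poles there, and $N\in\mathcal P$.

*Step 3: change of variable.* Put $w=-n/z$. Integrating by parts $n-1$ times gives $\Phi_n(z)=(-w)^nC(w)/(n-1)!$. Also $E_n(z)=\pm w^{-n-k}P_1(w)P_2(w)$. Hence, with a real constant $c\ne0$,
$$E_n(z)\Phi_n(z)=c\,z^kT(-n/z)\cdot N(-n/z).$$
The first factor is an admissible polynomial of degree at most $k$, and the second is in $\mathcal P$. ∎

**Lemma 8.** There are a constant $C$ and, for each compact $K\subset\mathbb C_+$, a constant $C_K$, such that for all large $n$,
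$$\sum_l\frac{\alpha_{n,l}^2}{1+\alpha_{n,l}^2}+\Big|\sum_l\frac{\alpha_{n,l}}{1+\alpha_{n,l}^2}\Big|\le C(k_n+1), \tag{6}$$
$$\sup_K|\Phi_n|\le e^{C_K(k_n+1)}. \tag{7}$$

*Proof.* The function $\Lambda_n=-E_n'/E_n$ is zero or belongs to $\mathcal P$. The left side of (6) is $\operatorname{Im}\Lambda_n(i)+|\operatorname{Re}\Lambda_n(i)|$.

Choose a compact segment $J\subset i(0,\infty)$ on which $\Phi\ne0$. By (P2) and uniform convergence, we can take $J$ so short that
$$|U(z)/U(z')-1|\le\tfrac12\qquad(z,z'\in J) \tag{8}$$
for all $U\in\mathcal P$, and for $U=\Phi_n$ with $n$ large.

Let $z_1$ and $z_2$ maximise $|Q_n|$ on the lower and upper thirds of $J$. Bernstein's inequality states that, for a segment $J'$ and a compact set $K$, there is $A$ such that $\max_K|Q|\le A^{\deg Q}\max_{J'}|Q|$ for all polynomials $Q$. Hence $\log|Q_n(z_2)/Q_n(z_1)|=O(k_n)$. The argument of $Q_n$ changes along $J$ by at most $\pi k_n$.

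By (8), the increments of $\log N_n$ and $\log\Phi_n$ along $J$ are bounded. Since $E_n=Q_nN_n/\Phi_n$, we obtain, using (8) also for $\Lambda_n$,
$$\tfrac12|z_2-z_1|\,|\Lambda_n(z_1)|\le\Big|\int_{z_1}^{z_2}\Lambda_n(z)\,dz\Big|=O(k_n+1).$$
By (P2), $\Lambda_n=O(k_n+1)$ on every compact subset of $\mathbb C_+$. This proves (6).

For $z\in K$, each of $|Q_n(z)/Q_n(z_1)|$, $|N_n(z)/N_n(z_1)|$ and $|E_n(z_1)/E_n(z)|$ is now at most $e^{O(k_n+1)}$. Since $|\Phi_n(z_1)|\le\|f'\|_1$, (7) follows. ∎

**End of the proof of Theorem 1(a).** If $\kappa(f)=\infty$, Section 3 shows that no factorisation exists. Let $\kappa=\kappa(f)<\infty$.

Order the $\alpha_{n,l}$ by decreasing modulus and pad them with zeros. Pass to a subsequence along which $\alpha_{n,l}\to\alpha_l\in[-\infty,\infty]$ for every $l$. By (6), only finitely many limits are infinite, say the first $r$. Again by (6), the sums $\sum_{l>r}\alpha_{n,l}^2$ and $\sum_{l>r}\alpha_{n,l}$ are bounded. We may assume that they converge to $2a+\sum_{l>r}\alpha_l^2$ and $b$, where $a\ge0$ by Fatou's lemma.

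For $l>r$ we have $|\alpha_{n,l}|\le C/\sqrt{l-r}$. The expansion $\log(1+u)=u-u^2/2+O(|u|^3)$ therefore gives, locally uniformly,
$$\frac{E_n(z)}{\alpha_{n,1}\cdots\alpha_{n,r}}\to z^rE(z),\qquad E(z)=e^{-az^2+bz}\prod_{l>r}(1+\alpha_lz)e^{-\alpha_lz}.$$

Along a further subsequence, positive multiples of $Q_n$ converge to an admissible $Q$ with $\deg Q\le\kappa$. By (P2), we may also assume that positive multiples of $N_n$ converge to some $N\in\mathcal P$. Evaluating at a point of $i(0,\infty)$ where $\Phi Q\ne0$ shows that the remaining real scalar factor in $\Phi_n$ has a finite nonzero limit. Absorbing it in $Q$, we get
$$\Phi=\frac{QN}{z^rE}.$$

Now $\Phi(iy)\to0$ as $y\to0+$, while $|N(iy)|\ge cy$ by (5). Hence $z^r$ divides $Q$, and $Q/z^r$ is admissible of degree at most $\kappa-r$. Section 3 then forces $r=0$ and $\deg Q=\kappa$. ∎

We record what this argument gives for the zeros.

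**(Z)** If $\kappa(f)<\infty$, every subsequence has a further subsequence along which $\alpha_{n,l}\to\alpha_l$, $|\alpha_{n,l}|\le C/\sqrt l$ and $\sum_l\alpha_{n,l}^2\to2a+\sum_l\alpha_l^2$. Here $a$ and $\alpha_l$ are the parameters of $E$ in a factorisation $\Phi=QN/E$ with $\deg Q=\kappa(f)$.

## 5. The index formula and its consequences

**Proof of Theorem 1(b).** First, as in [K, Lemma 5.4], if $F$ has the form (3) and $yF(iy)\to0$, then
$$\varphi(s)-\varphi(-s)\ge1\ \text{ cannot hold a.e. on any interval }(0,\delta). \tag{9}$$
Indeed, otherwise, as $y\to0+$,
$$\log|F(iy)|=\int_0^\delta\frac{s(\varphi(s)-\varphi(-s))}{s^2+y^2}\,ds+O(1)\ge\log\frac1y-O(1).$$
In particular, every staircase has $\Delta p(0)\le1$.

Next, $\deg B+\operatorname{ind}\varphi$ depends only on $F$. The non-real zeros of $F$ determine $B$ up to a real factor. The function $-\pi\varphi(s)$ is a.e. the boundary value at $-s$ of a continuous argument of $F/B$ in $\mathbb C_+$. So $\varphi$ is determined up to an integer constant, which does not affect its index.

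Write $U\approx V$ if $U/V=\pm e^{bz+c}$ with $b,c$ real. Direct integration gives
$$X[1]=-e^{2z},\qquad X[\mathbf 1_{(s,\infty)}]\approx\frac1{z+s}.$$
Consequently $1/E\approx e^{az^2}X[q]$, where $q$ vanishes near $0$ and has a unit upward jump at each $1/\alpha_l$. Conversely, every nondecreasing integer-valued $q$ that is constant near $0$ and satisfies (1) gives such an $E$; see [K, Proposition 5.3]. By (P3), the Pick functions are, up to $\approx$, the functions $X[-\chi]$ with $0\le\chi\le1$.

An admissible polynomial has the form $Q=Bz^j\prod_{s\ne0}(z+s)^{2m_s}$, where $B$ has no real roots. Therefore $QN/(zE)\approx Be^{az^2}X[\varphi]$ with
$$\varphi=p+1-\chi,\qquad p+1=q+(1-j)\mathbf 1_{(0,\infty)}-\sum_s2m_s\mathbf 1_{(s,\infty)}. \tag{10}$$
Here $p$ is a staircase for $\varphi$, of cost at most $j+2\sum m_s=\deg Q-\deg B$. By part (a), finite defect thus implies (3) and $\deg B+\operatorname{ind}\varphi\le\kappa(f)$.

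Conversely, assume (3), and let $p$ be a staircase of finite cost. Put $j=1-\Delta p(0)\ge0$. Put $m_s=\lceil|\Delta p(s)|/2\rceil$ at each downward jump $s\ne0$, and $m_s=0$ elsewhere. Define $\chi$ and $q$ by (10). Then $0\le\chi\le1$. The function $q$ is nondecreasing, integer-valued and constant near $0$, and it satisfies (1) because $q-\varphi$ is bounded. This gives a factorisation $zF=QN/E$ with $\deg Q=\deg B+\operatorname{cost}(p)$. Hence $\kappa(f)\le\deg B+\operatorname{ind}\varphi$. ∎

**Proof of Theorem 1(c).** The factor $e^{tz^2}$ does not affect the two conditions. They are necessary: for $f\in\mathcal A$ we have $\Phi(0)=0$ and
$$\int_y^1\operatorname{Re}F(i\xi)\,d\xi=-\int f'(x)\int_y^1\frac{\sin x\xi}{\xi}\,d\xi\,dx=O(1).$$

Conversely, assume the conditions. The preceding proof gives $zF=QN/E$. Let $\sigma$ be the restriction to $[-1,1]$ of $(1+s^2)\tau(ds)$, with $\tau$ from (P1). Then
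$$Q(z)N(z)=\int\frac{Q(s)\,\sigma(ds)}{s-z}+R(z),$$
where $R$ is smooth on $i\mathbb R$ and each of its derivatives grows at most polynomially. The integral is the transform of an $L^1$ function provided that $\int|Q(s)/s|\,\sigma(ds)<\infty$.

This condition is clear if $Q(0)=0$. If $Q(0)\ne0$, then $N(iy)\to0$, and
$$\frac{\operatorname{Re}F(iy)}{Q(0)}=\frac{\operatorname{Im}N(iy)}y+o(1)\ge\int\frac{\sigma(ds)}{s^2+y^2}+o(1).$$
Integrating over $0<y<1$ gives $\int|s|^{-1}\sigma(ds)<\infty$.

Since $e^{tz^2}/E$ is a Schwartz function on $i\mathbb R$, it follows that $ze^{tz^2}F$ is the transform of a real, smooth, integrable function. Its integral is $0$, so it has a primitive in $\mathcal A$. ∎

**Proof of Corollary 2.** (a) A factorisation of $\Phi$ gives one of $e^{tz^2}\Phi$ with the same $Q$. Conversely, let $e^{tz^2}\Phi=QN/E$. Then $\log|\Phi(iy)|=(t-a)y^2+o(y^2)$. Since $\Phi$ is bounded, $a\ge t$, so $e^{tz^2}E\in\mathcal E$. Now apply Theorem 1(a).

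(b) The function $f=(-\Delta)^{\gamma/2}p_\alpha$ has $F(iy)=|y|^\gamma e^{-|y|^\alpha}$. It satisfies the standard bounds $f^{(n)}(x)=O(|x|^{-1-\gamma-n})$, so $f\in\mathcal A$. Direct integration gives (3) with $B$ constant and
$$\varphi(s)=\Big(\frac{\sin(\pi\alpha/2)}\pi|s|^\alpha-\frac\gamma2\Big)\operatorname{sign}s .$$
The staircase $p=\lfloor\varphi\rfloor$ is nondecreasing on each half-line, with $p(0-)=\lceil\gamma/2\rceil-1$ and $p(0+)=-\lceil\gamma/2\rceil$. Hence $\kappa(f)\le2\lceil\gamma/2\rceil$.

The moments of $f$ of order less than $\gamma$ vanish, so $S(f)\ge\lceil\gamma\rceil$. Since $f$ is even, $S(f)$ is even. Thus $k_0\ge2\lceil\gamma/2\rceil$, and monotonicity of $k_n$ completes the proof. ∎

**The counterexamples in [K, §6].** Three explicit functions were shown there, by computer algebra, not to be bell-shaped. Theorem 1 gives their exact defects. The first two are not smooth, so for them we consider $f*G_t$.

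- For $\varphi=3\cdot\mathbf 1_{[2,4)}+4\cdot\mathbf 1_{[17,\infty)}$, every staircase steps down at $4$. The staircase with successive values $-1,0,2,0,3$ is optimal, and $\kappa=2$.
- For $\varphi=\frac32\mathbf 1_{[1,2)}+\frac12\mathbf 1_{[2,\infty)}$, every staircase steps down at $2$. The values $-1,0,1,0$ give $\kappa=2$.
- For $f=1/((1+x^2)(9+x^2)(16+x^2))$, we have $F=cw(1+w)(2w^2-7w+7)$ in $\mathbb C_+$, where $w=e^{iz}$ and $c>0$. There are no zeros in $\mathbb C_+$. At each odd multiple of $\pi$ there is a simple zero with purely imaginary derivative. In any representation (3), $\varphi$ therefore drops there from one half-integer to the next. Hence $\kappa=\infty$.

## 6. Proof of Theorem 3

Let $k_n=o(n)$, and put $g_n(\zeta)=\Phi_n(e^\zeta)$ in the strip $0<\operatorname{Im}\zeta<\pi$. By (7), $|g_n|\le e^{o(n)}$ locally uniformly. We improve this to local boundedness. Since $\Phi_n\to\Phi$ on $i(0,\infty)$, Vitali's theorem and reflection then give the extension.

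Differentiating under the integral that defines $\Phi_n$ gives
$$g_{n+1}(\zeta)=\big[(1+D/n)g_n\big](\zeta-\eta_n),\qquad\eta_n=\log(1+1/n). \tag{11}$$
Put
$$m_n(\theta)=(1+\theta/n)e^{-\eta_n\theta},\qquad M_n=\prod_{j\ge n}m_j,$$
so that $M_{n+1}m_n=M_n$. If $1\le R\le n/2$ and $|\theta|\le R$, then $|\log m_j(\theta)|\le\frac32R^2/j^2$ for $j\ge n$. Hence
$$|M_n(\theta)|^{\pm1}\le e^{3R^2/n}. \tag{12}$$

For a power series $P=\sum P_l\theta^l$, put $\|P\|_\rho=\sum|P_l|\,l!\,\rho^l$. These norms have three properties.

1. $\|P\tilde P\|_\rho\le\|P\|_{2\rho}\|\tilde P\|_{2\rho}$, because $(j+l)!\le2^{j+l}j!\,l!$.
2. $|P(D)g(\zeta)|\le\|P\|_\rho\sup_{|\zeta'-\zeta|\le1/\rho}|g(\zeta')|$ for holomorphic $g$, by Cauchy's estimates.
3. If $P_l=0$ for $l\le L$, then $\|P\|_\rho\le2^{-L}\|P\|_{2\rho}$.

Fix $\zeta_0$ in the strip. Let $K_j$ be the closed disc with centre $\zeta_0$ and radius $j/\rho$, where $\rho\ge1$ is so large that $K_3$ lies in the strip. Put $\epsilon=1/(48e^4\rho^2)$. Let $T_n$ and $U_n$ be the Taylor polynomials of $M_n$ and $1/M_n$ of degree $\lfloor\epsilon n\rfloor$.

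For $1\le l\le\epsilon n$, apply Cauchy's estimate and (12) with $R=4e^2\rho l\le n/2$. The $l$-th coefficient $P_l$ of either polynomial satisfies
$$|P_l|\,l!\,(4\rho)^l\le e^{3R^2/n}(4\rho l/R)^l\le e^{-l}.$$
Thus $\|T_n\|_{4\rho}\le2$ and $\|U_n\|_{4\rho}\le2$. Also $\|m_n\|_{4\rho}\le2$ for large $n$.

The series $T_{n+1}m_n-T_n$ and $U_nT_n-1$ have no terms of degree at most $\epsilon n$. By properties 1 and 3, both have $\|\cdot\|_\rho$-norm at most $6\cdot2^{-\epsilon n}$.

Let $A_n=T_n(D)g_n$. By (11) and Taylor's theorem, for large $n$,
$$A_{n+1}-A_n=(T_{n+1}m_n-T_n)(D)g_n\quad\text{on }K_2 .$$
By property 2, this is bounded on $K_2$ by $6\cdot2^{-\epsilon n}e^{o(n)}$, which is summable. So the $A_n$ are uniformly bounded on $K_2$. The identity
$$g_n=U_n(D)A_n-(U_nT_n-1)(D)g_n$$
now shows that the $g_n$ are uniformly bounded on $K_1$. This proves the first assertion.

**Sharpness.** Let $0<\beta<1$ and $f=g*G_1$, where
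$$g(x)=(e^{-x}+e^{-2x}\cos\beta x)\mathbf 1_{x>0}.$$
Then $f>0$, and $F$ is meromorphic with poles at $-2\pm i\beta$. We have $f^{(n)}=\Pi(D)G_1+(g^{(n)}\mathbf 1_{x>0})*G_1$ with $\deg\Pi<n$. By Lemma 6 and Schoenberg's theorem,
$$k_n\le\#\{x>0:g^{(n)}(x)=0\}. \tag{13}$$
These zeros solve $1+|2+i\beta|^ne^{-x}\cos(\beta x-\gamma_n)=0$ for some real $\gamma_n$. They lie in $(0,n]$, because $|2+i\beta|<e$. The derivative of the left side has zeros spaced $\pi/\beta$ apart. By Rolle's theorem, $k_n\le\beta n/\pi+2$. Take $\beta\le\varepsilon$. ∎

**Remark.** Theorem 3 is not contained in Theorem 1, because $k_n$ can tend to infinity arbitrarily slowly. Given $n_1<n_2<\cdots$, take $f=g*G_1$ with
$$g(x)=\mathbf 1_{x>0}\sum_{l\ge1}(-1)^lc_le^{-(2-1/l)x},\qquad c_l>0 .$$
Every derivative of the $l$-th partial sum has at most $l-1$ real zeros, counted with multiplicity. If the $c_l$ decrease fast enough, the same holds for $g^{(n_l)}$ on $(0,\infty)$: the first term dominates for large $x$, and Hurwitz's theorem applies on a bounded interval. So $k_{n_l}<l$, as in (13). However, the residues of $F$ alternate in sign at poles accumulating at $-2$. This is impossible for $QN/(zE)$, so $\kappa(f)=\infty$.

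## 7. Proof of Theorem 4

Here the points $x_{n,l}$ are again listed in decreasing order.

### Step 1: reduction to a sign

Take a subsequence as in (Z), so that $\Phi=cN/E$. Let $s_1\le s_2\le\cdots$ be the positive numbers among the $1/\alpha_l$, padded with $\infty$, and let $s_0=0$. Along this subsequence, $x_{n,l}/n\to1/s_l$ for each $l$.

By (10), there is an integer $m$ such that $l\le\varphi-m\le l+1$ a.e. on $(s_l,s_{l+1})$ for all $l\ge0$, and $\varphi-m\le0$ a.e. on $(-\infty,0)$. Since $s\varphi(s)\ge0$, (9) forces $m=0$. Hence $u_l\le s_l\le v_l$. Also $u_1>0$, again by (9). We conclude that all limit points of $x_{n,l}/n$ lie in $[1/v_l,1/u_l]$.

It remains to treat the case $u:=u_j<v:=v_j$. Fix $x\in(1/v,1/u)$, and put
$$\omega(s)=se^{-xs},\qquad I_n=(-1)^{n+j-1}f^{(n)}(nx).$$
For large $n$ we have $x_{n,j+1}<nx<x_{n,j-1}$, where $x_{n,0}=\infty$. Also $(-1)^nf^{(n)}\ge0$ to the right of $x_{n,1}$. Therefore $I_n>0$ implies $x_{n,j}\le nx$, and $I_n<0$ implies $x_{n,j}\ge nx$.

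Set $\omega(\infty)=0$. The difference $\omega(u)-\omega(v)$ has the same sign as $x$ minus the claimed limit. It thus suffices to prove:
$$\text{if }\omega(u)\ne\omega(v),\text{ then }I_n\text{ has the sign of }\omega(u)-\omega(v)\text{ for large }n. \tag{14}$$

Let $H(s)=(-1)^jF(-s)$. Since $\varphi=j$ on $(u,v)$ and $X[1]=-e^{2z}$, the function $H$ extends holomorphically across $(u,v)$ and is positive there. By Lemma 5, all derivatives $f^{(n)}$ with $n\ge1$ are integrable. So $\Phi$ decays rapidly on $i\mathbb R$, and Fourier inversion gives
$$I_n=\frac1{2\pi i}\int_{i\infty}^{-i\infty}\omega(s)^nH(s)\,ds .$$

### Step 2: moving the contour

Put $\lambda=2/x$. We claim that $F(\sigma+iy)$ decays faster than any power of $|y|$ in the region $|\sigma|\le\lambda\log|y|$.

Let $z=\sigma+iy$ lie in this region, with $|y|$ large. For every real $\alpha$,
$$|(1+\alpha z)e^{-\alpha z}|\ge|y|^{-\lambda^2\alpha^2/2}. \tag{15}$$
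Indeed, if $|\alpha\sigma|\le1$, then $|1+\alpha z|^2\ge1+2\alpha\sigma+5(\alpha\sigma)^2\ge e^{2\alpha\sigma}$. If $|\alpha\sigma|>1$, then $|1+\alpha z|\ge|y/\sigma|\ge|y|^{1/2}$, and $\frac12-\lambda|\alpha|\ge-\frac12\lambda^2\alpha^2$.

By (15), $|1/E(z)|\le|y|^Ce^{-ay^2/2}$. By (P1), $N(z)=O(|y|)$ in the region. This proves the claim if $a>0$.

If $a=0$, then (5) and the rapid decay of $\Phi$ on $i\mathbb R$ show that infinitely many $\alpha_l$ are nonzero. For $0<|\alpha|\le1/(2\lambda)$, the left side of (15) is at least $|\alpha||y|^{1/2}$. Using this bound for arbitrarily many factors, and (15) for the others, proves the claim.

Choose a large $Y$ with $2/Y<\omega(u)$, and put $\sigma_0=\lambda\log Y$. We require $\sigma_0>u$, and also $\sigma_0>v+1$ if $v<\infty$. For small $\epsilon>0$, deform the upper half of the contour to the polygonal path through
$$0,\quad i\epsilon,\quad\sigma_0+i\epsilon,\quad\sigma_0+iY,$$
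followed by the curve $\operatorname{Re}s=\lambda\log\operatorname{Im}s$. Deform the lower half symmetrically.

Beyond $\sigma_0\pm i\epsilon$ we have $|\omega|\le2/Y$, and $H$ is integrable there. Cut the rest of the contour vertically through a point $c_0\in(u,v)$, taking $c_0=\sigma_0$ if $v=\infty$. This gives
$$I_n=I_n^-+I_n^++O\big((2/Y)^n\big). \tag{16}$$
Here $I_n^-$ is the integral of $\omega^nH/(2\pi i)$ counterclockwise around $[0,c_0]\times[-\epsilon,\epsilon]$. The term $I_n^+$ is the corresponding integral around $[c_0,\sigma_0]\times[-\epsilon,\epsilon]$ with its right side omitted; it is absent if $v=\infty$. The integrand is bounded on the contour near $0$, because $sH(s)=\pm\Phi(-s)$.

### Step 3: the contribution of an endpoint

We show that
$$I_n^->0\ \text{ for large }n,\qquad(I_n^-)^{1/n}\to\omega(u). \tag{17}$$

Since $\varphi$ has a staircase, the definition of $u$ gives $\delta\in(0,u)$ and an integer $m\ge0$ such that $\psi=j-\varphi-m\in[0,1]$ a.e. on $(u-\delta,u)$. By (2), near $u$ we have
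$$H(s)=\frac{A(s)}{(s-u)^m}\exp\int_{u-\delta}^u\frac{\psi(t)\,dt}{s-t},$$
where $A$ is holomorphic near $u$ and positive on the real axis.

The exponential is the negative of a Pick function. It is holomorphic off $[u-\delta,u]$ and tends to $1$ at infinity. By (P1), it equals
$$1+\int\frac{\nu(dt)}{s-t}$$
for a finite measure $\nu\ge0$ on $[u-\delta,u]$. If $m=0$, then $u\in\operatorname{supp}\nu$. Otherwise the exponential would be holomorphic and positive near $u$, so $\varphi=j$ a.e. just to the left of $u$, contradicting the definition of $u$.

Choose $\eta>0$ with $3\eta<\min(\delta,c_0-u)$, such that $A$ is holomorphic and zero-free on $|s-u|\le3\eta$. Split
$$1+\int\frac{\nu(dt)}{s-t}=W(s)+\int_{[u-\eta,u]}\frac{\nu(dt)}{s-t}.$$
Then $W$ is holomorphic off $[u-\delta,u-\eta]$, and $W(u)\ge1$.

Since $u<1/x$, we have $\omega'>0$ on $[0,u]$. So, if $\epsilon<\eta$ is small enough, there is $\vartheta<\omega(u)$ with $|\omega|\le\vartheta$ on $[0,u-\eta/2]\times[-\epsilon,\epsilon]$.

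Move the right side of the contour of $I_n^-$ to $\operatorname{Re}s=u+\eta$. The part with $\operatorname{Re}s\le u-2\eta$ contributes $O(\vartheta^n)$. On the remaining arc we treat the two summands separately. For the summand containing $W$, move the right side to $\operatorname{Re}s=u-\eta/2$, picking up the residue at $u$. For the other summand, close the arc by the vertical segment at $\operatorname{Re}s=u-2\eta$. Both errors are $O(\vartheta^n)$. Hence
$$I_n^-=\operatorname*{Res}_{s=u}\frac{\omega^nAW}{(s-u)^m}+\int_{[u-\eta,u]}\Big(\frac1{2\pi i}\oint\frac{\omega(s)^nA(s)\,ds}{(s-u)^m(s-t)}\Big)\nu(dt)+O(\vartheta^n).$$

The inner integral is a divided difference. It equals $(\omega^nA)^{(m)}(t')/m!$ for some $t'\in[t,u]$. Uniformly on $[u-\eta,u]$,
$$(\omega^nA)^{(m)}=n^m\omega^n\big((\omega'/\omega)^mA+O(1/n)\big).$$
For large $n$, the inner integral therefore lies between $c\,\omega(t)^n$ and $Cn^m\omega(u)^n$, with $c>0$.

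If $m\ge1$, the same expansion shows that the residue is asymptotic to a positive multiple of $n^{m-1}\omega(u)^n$. If $m=0$, the residue vanishes and $u\in\operatorname{supp}\nu$. In both cases (17) follows.

Suppose now that $v<\infty$. Then $\omega'<0$ on $[v,\sigma_0]$. On an interval just to the right of $v$, we have $\varphi-j\in[m',m'+1]$ a.e. for some integer $m'\ge0$. The substitution $s\mapsto-s$ therefore reduces $I_n^+$ to the computation just made. It preserves the counterclockwise orientation and changes the sign of $ds$. Hence $I_n^+<0$ for large $n$, and $|I_n^+|^{1/n}\to\omega(v)$.

Together with (16) and (17), this proves (14), and so the formula for $\lim x_{n,j}/n$.

### Step 4: the measures

Applying the result to $f(-x)$ gives the convergence of the $j$-th smallest rescaled zero as well. By (Z), every subsequence of (4) has a further subsequence converging weakly to
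$$2a\,\delta_0+\sum_l\alpha_l^2\,\delta_{\alpha_l}.$$
We have just shown that the nonzero $\alpha_l$, with multiplicities, do not depend on the subsequence. Neither does $a=-\lim_{y\to\infty}y^{-2}\log|F(iy)|$. Hence (4) converges. ∎
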